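\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Simply connected manifolds without graph structure]
{A torsion obstruction to local circle actions on simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polarized T-structure, graph manifold, minimal volume, Morava K-theory, Milnor operation}
\subjclass[2020]{53C23, 57S15, 55N22}

\begin{abstract}
Paternain and Petean suggested that every closed simply connected manifold of odd dimension at least $5$ may carry a polarized F-structure. We show that this is false for the structures generated by finitely many commuting, pointwise independent local circle actions. Any number of actions may overlap, and finite isotropy is allowed. For every odd prime $p$ and every sufficiently large $n$ we construct a closed simply connected $n$-manifold $M$ such that each map to $M$ from a closed oriented $n$-manifold with such a structure has degree divisible by $p$. The obstruction lies in Morava K-theory. The case of general polarized F-structures remains open.
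\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the theory of collapse is to find out which closed manifolds have metrics of bounded sectional curvature and arbitrarily small volume, that is, zero minimal volume in the sense of Gromov \cite{Gr}. This paper concerns the standard source of such metrics, local circle actions, on simply connected manifolds.

An \emph{F-structure} consists of torus actions on finite coverings of the members of an open cover, which commute on the overlaps. It is a \emph{T-structure} if the coverings are trivial. Cheeger and Gromov proved that a \emph{polarized} F-structure forces the minimal volume to vanish \cite{CG1}, and that a sufficiently collapsed manifold has an F-structure of positive rank \cite{CG2}. The oldest examples are the graph manifolds, which are glued from pieces with locally free circle actions. More generally, we speak of a \emph{graph structure} if all tori are circles, the coverings are trivial, and the circles acting at any given point have linearly independent generators (Definition \ref{graph}). This is a polarized T-structure, and its orbits may have any positive dimension.

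On a simply connected manifold of odd dimension the Euler characteristic, the Pontryagin numbers and the simplicial volume are all zero, so the classical obstructions say nothing. Paternain and Petean raised the possibility that every closed simply connected manifold of dimension at least $5$ has an F-structure, which is polarized if the dimension is odd \cite[\S 1]{PP1}. They constructed T-structures on all simply connected $5$-manifolds, and polarized ones in the spin case. Further examples are given in \cite{PP2}, which also reports on Tan's results for a class of highly connected manifolds containing exotic spheres. We know of no published negative result for simply connected manifolds of odd dimension.

We prove that the answer is negative for graph structures in every sufficiently large dimension (Theorem \ref{main}). Our examples do not even receive a map of degree one from a manifold with a graph structure. This falls short of the full question: the independence of the circles is used in the proof, and we do not show that the examples have positive minimal volume.

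In \S 2 we give the obstruction, in three steps. It is a form of the duality in Morava K-theory for finite groups and orbifolds \cite{GS, Ch, AB}, combined with an idea from logarithmic geometry: the boundary of a neighborhood of a divisor is approximated by root stacks \cite{CSST}. We prove directly what we need. In \S 3 we treat a model case, a finite Heisenberg group. In \S 4 we define a simply connected space which imitates this group and state the main theorem. It is proved in \S 5.

Related phenomena for finite groups are the Bogomolov multiplier \cite{Bo}, the free actions on surfaces which it prevents from bounding \cite{Sa}, and Kriz's odd classes in Morava K-theory \cite{Kr}. The main difficulty here is to do without a fundamental group. We replace a cohomology class of degree one by a ``quotient'' of classes of degrees three and two, and keep the denominators small.

\section{Graph structures and Morava K-theory}

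\begin{defn}\label{graph}
A \emph{graph structure} on a closed smooth manifold $N$ is a finite open cover $U_1,\dots,U_r$ with a smooth circle action on each $U_i$, such that:
\begin{itemize}
\item[(G1)] $U_i\cap U_j$ is invariant under the $i$-th and the $j$-th action, and they commute there;
\item[(G2)] at each point, the generating vector fields of the actions defined at that point are linearly independent;
\item[(G3)] there is a smooth partition of unity $\rho_1,\dots,\rho_r$ with $\operatorname{supp}\rho_i\subset U_i$, such that every $\rho_i|_{U_j}$ is invariant under the $j$-th action.
\end{itemize}
\end{defn}

Condition (G3) provides the usual invariant cut-off functions (cf.\ \cite[\S 1]{CG1}). A circle action without fixed points is a graph structure. Other examples arise by gluing pieces with such actions along boundary components on which the two actions generate a locally free action of a $2$-torus.

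Throughout, $p$ is an odd prime and $H^*$ has coefficients $\Fp$ unless others are indicated. Let $Q_0=\beta,Q_1,\dots$ be the Milnor operations. They are anticommuting derivations of degree $2p^i-1$, normalized so that $Q_ia=(\beta a)^{p^i}$ for $a\in H^1$.

Let $K(m)$ be Morava K-theory and $k(m)$ its connective cover. They are homotopy commutative ring spectra with coefficients $\Fp[v^{\pm1}]$ and $\Fp[v]$, where $v$ has cohomological degree $-(2p^m-2)$. For a space $Y$ there is an exact sequence
\begin{equation}\label{sequence}
k(m)^j(Y)\xrightarrow{\ \red\ }H^j(Y)\xrightarrow{\ \partial\ }k(m)^{j+2p^m-1}(Y)\xrightarrow{\ v\ }k(m)^{j+1}(Y),
\end{equation}
in which $\red$ is multiplicative and $\red\circ\,\partial$ is a nonzero multiple of $Q_m$ (see \cite{BM, JW}). The cofiber of $k(m)\to K(m)$ has homotopy only in degrees $\le -(2p^m-2)$. Hence
\begin{equation}\label{range}
k(m)^j(Y)\cong K(m)^j(Y)\qquad\text{for } j<2p^m-2 .
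\end{equation}
We say that a class in $H^*(Y)$ \emph{lifts to $k(m)$} if it lies in the image of $\red$.

\begin{prop}\label{obstruction}
Let $X$ be the homotopy fiber of a map $S\to S'$ between finite products of spaces $K(\Fp,j)$, and let $\xi\in H^n(X)$ lift to $k(m)$ for some $m\ge1$. If $N$ is a closed oriented $n$-manifold with a graph structure, then
\[
\langle\varphi^*\xi,[N]\rangle=0\qquad\text{for every map }\varphi:N\to X .
\]
\end{prop}

For the proof we may assume that $N$ is connected. Put $T=(S^1)^r$. For $I\subset\{1,\dots,r\}$ the coordinate subtorus $T^I$ acts on $U_I=\bigcap_{i\in I}U_i$, with finite isotropy groups by (G2).

\subsection{First step: Equivariant fillings}

By Sard's theorem we can add small constants to the $\rho_i$ so that the graphs of the resulting functions $f_i$ meet transversally in $N\times\mathbb{R}$. Then
\[
P=\{(x,\tau)\in N\times\mathbb{R}\mid f_i(x)\le\tau\le2\ \text{ for all } i\}
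\]
is a manifold with corners. On its $i$-th face $\{\tau=f_i(x)\}$ we have $\rho_i(x)>0$, and so $x\in U_i$. For a power $\ell$ of $p$ let $W_\ell$ be the quotient of $P\times T$ by the identifications
\[
(x,\tau,z)\sim(\theta^{\ell}x,\tau,\theta^{-1}z),\qquad \theta\in T^I,\quad I=\{i\mid\tau=f_i(x)\}.
\]
It has a smooth structure, defined as for a symplectic cut \cite{Le}. Namely, for any $I$, the open part on which $x\in U_I$ and $\tau>f_j(x)$ for all $j\notin I$ is the quotient of the manifold
\[
\{(x,\tau,z,w)\mid w\in\mathbb{C}^I,\ |w_i|^2=\tau-f_i(x)\}
\]
by the free $T^I$-action $\theta\cdot(x,\tau,z,w)=(\theta^\ell x,\tau,\theta^{-1}z,\theta w)$.

The manifold $W_\ell$ is compact, with boundary $N\times T$. The torus $T$ acts on it through the variable $z$. An element of $T$ fixing the class of $(x,\tau,z)$ lies in $T^I$, for $I$ the set of faces containing $(x,\tau)$, and its $\ell$-th power fixes $x$. So \emph{all isotropy groups are finite}.

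Let $O_k\subset W_\ell$ be the open set of points lying on at most $k$ of the faces $\{\tau=f_i(x)\}$. The set $O_0$ is open in $N\times(-\infty,2]\times T$ and its complement has codimension two. Hence $W_\ell$ is orientable.

Let $Z_\ell=W_\ell\times_TET$. The Borel construction of the boundary is homotopy equivalent to $N$, and we write $N\subset Z_\ell$.

\subsection{Second step: Extension of the map}

The formula $(x,\tau,z)\mapsto(x,\tau,z^p)$ defines a map $W_{p\ell}\to W_\ell$ which is equivariant with respect to the $p$-th power map of $T$. It induces a map $Z_{p\ell}\to Z_\ell$ which is the identity on $N$ up to homotopy.

The stratum $O_k\setminus O_{k-1}$ has a complex normal bundle of rank $k$, and $H_T^*(O_k,O_{k-1})$ is generated by the Thom class over the equivariant cohomology of the stratum. In the normal coordinates our map is $w_i\mapsto w_i^p/|w_i|^{p-1}$, so it multiplies the Thom class by $p^k$. It therefore induces zero on $H_T^*(O_k,O_{k-1})$ for $1\le k\le r$. By the exact sequences of the triples, a composition of $r$ such maps induces zero on
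\[
H_T^*(O_r,O_0)=H^*(Z_\ell,N).
\]
The obstructions to extending $N\to X\to S$ over $Z_1$ lie in $H^*(Z_1,N)$, so the map extends over $Z_{p^r}$. The obstructions to lifting this extension to $X$, relative to $N$, lie in $H^*(Z_{p^r},N)$. Hence \emph{$\varphi$ extends over $Z_\ell$ for $\ell=p^{2r}$}. We fix this $\ell$ and drop it from the notation.

\subsection{Third step: Passage to a bounding manifold}

Let $L_1,\dots,L_r$ be the line bundles over $Z$ given by the coordinates of $T$, and let $t_i\in K(m)^2(Z)$ be their Euler classes. For a finite abelian group $A$, the Euler class of a character is nilpotent in $K(m)^*(BA)$. Since $W$ is a finite $T$-CW complex with finite isotropy groups, there is $j\ge1$ such that $t_i^{j+1}=0$ for all $i$.

Put $\Sigma=(S^{2j+1})^r$ and $V=W\times_T\Sigma$. This is a compact orientable manifold with boundary $N\times\Sigma$. Up to homotopy it is the fiber product over $Z$ of the sphere bundles of the $L_i^{\oplus(j+1)}$. By the Gysin sequence, the $i$-th sphere bundle carries a class $\zeta_i$ of degree $2j+1$ which restricts to the generator on the fiber.

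Pulling back a lift of $\xi$ along the extension of $\varphi$ gives a class $\tilde\xi\in K(m)^n(Z)$. We have $k(m)^n(N)=H^n(N)$, so $\tilde\xi|_N$ is $\lambda=\langle\varphi^*\xi,[N]\rangle$ times the class of the top cell. Consequently
\[
\tilde\xi\,\zeta_1\cdots\zeta_r\in K(m)^*(V)
\]
restricts on $\partial V$ to $\pm\lambda$ times the class of the top cell of $\partial V$.

Since $p$ is odd, $MSO_{(p)}$ is a wedge of suspensions of $BP$ \cite{BP}, and oriented manifolds are $K(m)$-orientable. So $\partial V$ has a fundamental class which vanishes in $K(m)_*(V)$. Evaluating on it we get $\lambda=0$. This proves Proposition \ref{obstruction}.\qed

\section{A model case: a finite Heisenberg group}

Let $\F$ be the field with $q=p^f$ elements. We extend the $Q_i$ linearly to $H^*(Y;\F)=H^*(Y)\otimes\F$ and denote by $\sigma$ the Frobenius automorphism of the second factor. Then
\begin{equation}\label{frobenius}
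(Q_ia)^p=Q_{i+1}\sigma a,\qquad Q_ia=(\beta\sigma^{-i}a)^{p^i}\qquad\text{for } a\in H^1(Y;\F).
\end{equation}
Let $G$ be the set of all $(x_0,x_1,x_2,z_1,z_2)\in\F^5$ with the product
\[
(x,z)(x',z')=(x+x',\ z_1+z_1'+x_0x_1',\ z_2+z_2'+x_0x_2').
\]
The coordinates $x_\kappa$ define classes $a_\kappa\in H^1(G;\F)$ with $a_0a_1=a_0a_2=0$. Put
\begin{equation}\label{minor}
c=Q_1a_1\cdot Q_2a_2-Q_2a_1\cdot Q_1a_2 .
\end{equation}
Applying $Q_iQ_j$ to the two relations one finds $c\cdot Q_ia_0=0$ for all $i$. So $c\cdot\sigma^{h+1}a_0$ is annihilated by $Q_i$ for $i>h$. The next lemma shows that it is not annihilated by $Q_0,\dots,Q_{h-1}$ if $f$ is large. The proof uses the comparison of rational and finite group cohomology from \cite{CPSK}.

\begin{lem}\label{heisenberg}
Let $h,k\ge1$ and $f\ge k+h+2$. Then
\[
c\cdot(\beta\sigma^ja_0)^l\ne0\quad\text{in } H^*(G;\F)
\]
for $2\le j\le h+1$ and all $l$ for which this class has degree at most $k$.
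\end{lem}

\begin{proof}
Put $g=k+1$. Applying $\sigma^g$, we have to show that
\begin{equation}\label{shifted}
\sigma^gc\cdot(\beta\sigma^{i+1}a_0)^l\ne0\qquad\text{for } g<i\le g+h .
\end{equation}
Note that $g+h\le f-1$.

We have $G=G_0\rtimes G_1$, where $G_0=\{x_0=0\}\cong\F^4$ and $x_0\in G_1=\F$ acts by $z_\kappa\mapsto z_\kappa+x_0x_\kappa$. Let $\mathcal{C}$ be the complex of inhomogeneous cochains of $G_0$ with values in $\F$. Then
\[
H^*(G;\F)=\operatorname{Ext}^*_{\F[G_1]}(\F,\mathcal{C})
\]
as modules over $H^*(G_1;\F)$. The group $\F^\times$ acts on $G_0$ by scalars, commuting with $G_1$. The class $\sigma^gc$ belongs to the summand $\mathcal{C}_0\subset\mathcal{C}$ of weight $2p^g$ modulo $q-1$. Let $\mathcal{C}_1\subset\mathcal{C}_0$ be the subcomplex of homogeneous polynomials of degree exactly $2p^g$. It is stable under $G_1$.

We claim that $H^*(\mathcal{C}_1)\to H^*(\mathcal{C}_0)$ is bijective in degrees $\le k+1$. The algebra $H^*(G_0;\F)$ is free graded commutative on the classes $\sigma^ia$ and $\beta\sigma^ia$ of weight $p^i$, where $a$ runs through the four coordinates and $i\in\mathbb{Z}/f$. Since $2p^g<q$, the space $H^*(\mathcal{C}_1)$ is the part of weight $2p^g$ of the rational cohomology of $\mathbb{G}_a^4$. That algebra is free on the classes $\sigma^ia$ $(i\ge0)$ and $\beta\sigma^ia$ $(i\ge1)$, with integral weights \cite[Theorem 4.1]{CPSK}. Now suppose that a sum of at most $k+1$ powers $p^i$, $i\in\mathbb{Z}/f$, is congruent to $2p^g$ modulo $q-1$. Cyclic carrying transforms it into $p^g+p^g$, and each carry lowers the number of terms. So all exponents lie in $\{1,\dots,g\}$ and the sum equals $2p^g$. The same bound on the exponents holds for integral weights. Hence both sides have the same monomial basis, and the claim follows. We may therefore verify \eqref{shifted} in $\operatorname{Ext}^*_{\F[G_1]}(\F,\mathcal{C}_1)$.

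The map
\[
[x_0]\longmapsto\prod_{i=0}^{f-1}\ \sum_{e=0}^{p-1}\frac{(x_0^{p^i}u_i)^e}{e!}
\]
is an algebra homomorphism $\F[G_1]\to\F[u_0,\dots,u_{f-1}]/(u_0^p,\dots,u_{f-1}^p)$. It is bijective because the functions $1,x_0,\dots,x_0^{q-1}$ are linearly independent. On any module, $u_i$ acts as the coefficient of $x_0^{p^i}$ in the action of $[x_0]$. On $\mathcal{C}_1$ this action is polynomial in $x_0$ of degree at most $2p^g<p^{g+1}$. Hence $u_i$ acts as zero for $i>g$.

Fix such an $i$ and put $\Lambda=\F[u_i]/(u_i^p)$. Then
\[
\operatorname{Ext}^*_\Lambda(\F,\mathcal{C}_1)=\operatorname{Ext}^*_\Lambda(\F,\F)\otimes H^*(\mathcal{C}_1),
\]
and multiplication by a generator of $\operatorname{Ext}^2_\Lambda(\F,\F)$ is injective on it. The image of $\sigma^gc$ in this module is nonzero, since by \eqref{frobenius} its restriction to $G_0$ is a nonzero polynomial.

It remains to see that $\beta\sigma^{i+1}a_0$ restricts to such a generator. As $\Lambda$ is a tensor factor of $\F[G_1]$, the restriction $H^2(G_1;\F)\to\operatorname{Ext}^2_\Lambda(\F,\F)$ is onto. It kills products of classes of degree one, and it is equivariant for the scaling of $x_0$, under which the target has weight $p^{i+1}$. Among the classes $\beta\sigma^ja_0$ only $\beta\sigma^{i+1}a_0$ has this weight. This proves \eqref{shifted}.
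\end{proof}

\section{A simply connected substitute for the Heisenberg group}

Consider
\[
S=K(\Fp,2)^{15}\times K(\F,3)^{45}
\]
with its tautological classes
\[
e_\lambda\in H^2(S),\qquad y_{\kappa\lambda}\in H^3(S;\F)\qquad(1\le\lambda\le15,\ \ \kappa=0,1,2).
\]
Let $X$ be the homotopy fiber of the map from $S$ to a product of copies of $K(\F,5)$ and $K(\F,6)$ given by the classes
\begin{equation}\label{relations}
y_{\kappa\lambda}e_\mu-y_{\kappa\mu}e_\lambda\quad(\kappa=0,1,2),\qquad\qquad y_{0\lambda}\,y_{\kappa\mu}\quad(\kappa=1,2),
\end{equation}
for all $\lambda,\mu$. Then $X$ is simply connected, and its homotopy groups are finite $p$-groups. The first family of relations says that $y_{\kappa\lambda}/e_\lambda$ behaves like a class $a_\kappa$ of degree one. The second family imitates $a_0a_\kappa=0$.

To compare $X$ with $G$, put $A=\F^3\times\Fp^{30}$, with coordinate classes $a_\kappa\in H^1(A;\F)$ and $w_\lambda,w_\lambda'\in H^1(A)$. Define $BA\to S$ by
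\begin{equation}\label{test}
e_\lambda=w_\lambda w_\lambda',\qquad y_{\kappa\lambda}=a_\kappa e_\lambda .
\end{equation}
The classes \eqref{relations} vanish on $B(G\times\Fp^{30})$. So the composition $B(G\times\Fp^{30})\to BA\to S$ lifts to a map
\[
\iota:B(G\times\Fp^{30})\longrightarrow X .
\]
Our manifolds will represent bordism classes of powers of $X$. The main result is the following.

\begin{thm}\label{main}
For every odd prime $p$ there is $n_0$ such that for each $n\ge n_0$ there exists a closed simply connected smooth $n$-manifold $M$ with the following property. If $N$ is a closed oriented $n$-manifold with a graph structure, then every map $N\to M$ has degree divisible by $p$.

In particular, no manifold homotopy equivalent to $M$ has a graph structure. If $n$ is odd, then $M$ is an oriented boundary.
\end{thm}

\section{Proof of the main theorem}

Let $h\ge2$ and $m=h+9$. The numbers $h$ and $f$ will be fixed in \S\ref{class}. We write $K=K(m)$.

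\subsection{A lemma from Ravenel--Wilson}

We use the following facts from \cite[\S 5, Theorem 9.2 and \S 11]{RW}.

One has $K^*(B\Fp)=K^*[t]/(t^{p^m})$, and the classes $t^{p^i}$ with $i\ge1$ are primitive. Let $a_{(i)}$ be dual to $t^{p^i}$, and let $\circ$ be the product in homology induced by the cup product. It is alternating on the $a_{(i)}$. For $1\le j<m$, the Pontryagin algebra $K_*(K(\Fp,j))$ is generated by the elements
\[
a_I=a_{(i_1)}\circ\dots\circ a_{(i_j)},\qquad 0\le i_1<\dots<i_j\le m-1 .
\]
The relations are that $a_I^p=0$ if $i_j<m-1$, and that $a_I^p$ is a unit multiple of $a_{(0,i_1+1,\dots,i_{j-1}+1)}$ if $i_j=m-1$.

Thus the $a_I$ with $I\subset\{1,\dots,m-1\}$ form a basis of the indecomposables. The dual primitive classes are additive natural operations
\[
R_I:H^j(Y)\longrightarrow K^{2(p^{i_1}+\dots+p^{i_j})}(Y).
\]
They are analogues of the products $Q_{i_1}\cdots Q_{i_j}$ (cf.\ \cite{Ta}). By \eqref{range} we may also regard their values as classes in $k(m)^*(Y)$. We extend them $\F$-linearly and put
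\[
R(y)=\sum_IR_I(y)\,\eps_{i_1}\wedge\dots\wedge\eps_{i_j}.
\]
This is an exterior form in symbols $\eps_1,\dots,\eps_{m-1}$ over the commutative ring $K^{\mathrm{ev}}(Y)\otimes\F$. We call the $R_I(y)$ its \emph{coordinates}.

\begin{lem}\label{operations}
For classes in $H^*(Y;\F)$ of positive degrees with sum less than $m$ we have $R(yy')=R(y)\wedge R(y')$. Moreover
\[
R_I(y)^p=\begin{cases}R_{I+1}(\sigma y)&\text{if } m-1\notin I,\\ 0&\text{if } m-1\in I\end{cases}
\]
in $K^*(Y)\otimes\F$, and $\red R_i(a)=Q_ia$ for $a$ of degree one.
\end{lem}

\begin{proof}
It suffices to treat coefficients $\Fp$. In degree one $R_i=t^{p^i}$, which gives the last statement. The pull-back of $R_I$ under the cup product $(B\Fp)^j\to K(\Fp,j)$ is primitive in each variable. So it is a combination of the monomials $t_1^{p^{k_1}}\cdots t_j^{p^{k_j}}$ with all $k_\nu\ge1$. Evaluating on $a_{(k_1)}\otimes\dots\otimes a_{(k_j)}$ shows that it equals $\det(t_\nu^{p^i})_{i\in I,\,1\le\nu\le j}$. In other words,
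\[
R(a_1\cdots a_j)=R(a_1)\wedge\dots\wedge R(a_j)
\]
for any classes of degree one. Hence the assertions hold for sums of products of such classes.

The algebra $K_*(K(\Fp,j))$ has finite rank and is generated by the $a_I$. So a sum of sufficiently many cup products $(B\Fp)^{jl}\to K(\Fp,j)$ is surjective on $K_*$ and injective on $K^*$. By the K\"unneth formula the assertions hold for the universal classes.
\end{proof}

\subsection{Division by two-forms}

\begin{lem}\label{division}
Consider exterior forms over a commutative ring in finitely many symbols $\eps_i$, $i\in J$. Let $J_0\subset J$ have six elements. Let $\omega_1,\dots,\omega_{15}$ be $2$-forms whose components with both indices in $J_0$ form a basis of the $2$-forms on $J_0$.
\begin{itemize}
\item[(i)] If $\eta$ has degree at most $4$ and $\eta\wedge\omega_\lambda=0$ for all $\lambda$, then $\eta=0$.
\item[(ii)] If $\eta_1,\dots,\eta_{15}$ are $3$-forms with $\eta_\lambda\wedge\omega_\mu=\eta_\mu\wedge\omega_\lambda$ for all $\lambda,\mu$, then there is a unique $1$-form $\alpha$ with $\eta_\lambda=\alpha\wedge\omega_\lambda$ for all $\lambda$.
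\end{itemize}
\end{lem}

\begin{proof}
Define the order of a monomial as the number of its indices outside $J_0$. After the same linear substitution in the $\omega_\lambda$ and the $\eta_\lambda$, we can index them by the pairs in $J_0$ and assume that $\omega_{ij}=\eps_i\eps_j$ up to terms of positive order.

(i) The part of lowest order of $\eta$ is annihilated by all $\eps_k\eps_l$ with $k,l\in J_0$. Each of its monomials omits two indices of $J_0$. So this part is zero.

(ii) Uniqueness follows from (i). Let $\eta'_{ij}$ be the parts of the lowest order occurring in any $\eta_{ij}$. Then $\eta'_{ij}\eps_k\eps_l=\eta'_{kl}\eps_i\eps_j$. Multiplying by $\eps_i$ or $\eps_j$ and using (i) gives $\eps_i\eta'_{ij}=\eps_j\eta'_{ij}=0$. Hence $\eta'_{ij}=\alpha_{ij}\eps_i\eps_j$ for some $1$-form $\alpha_{ij}$.

For disjoint pairs, $\alpha_{ij}$ and $\alpha_{kl}$ have the same $b$-th coordinate whenever $b\notin\{i,j,k,l\}$. Any two pairs in a set of five or six elements are joined by a chain of successively disjoint pairs. So there is a single $\alpha'$, homogeneous of the order in question, with $\eta'_{ij}=\alpha'\eps_i\eps_j$. The forms $\eta_{ij}-\alpha'\wedge\omega_{ij}$ satisfy the hypothesis and have higher order, and we conclude by induction.
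\end{proof}

We need a formula for $\alpha$ when $J_0=\{1,\dots,6\}$. Let $D$ be the determinant of the $15\times15$ matrix of the coordinates of the $\omega_\lambda$ with indices in $J_0$, and suppose $\eta_\lambda=\alpha\wedge\omega_\lambda$. Applying the adjugate matrix to the $\omega_\lambda$ gives forms $\Omega^{ij}$ whose $J_0$-component is $D\eps_i\eps_j$. Applying it to the $\eta_\lambda$ gives the forms $\alpha\wedge\Omega^{ij}$. For $b\le6$ and $i,j\ne b$, the element $D\alpha_b$ is, up to sign, a coordinate of $\alpha\wedge\Omega^{ij}$. For $b>6$ the coefficient of $\eps_1\eps_2\eps_b$ in $\alpha\wedge\Omega^{12}$ is
\[
D\alpha_b+\alpha_1\Omega^{12}_{2b}-\alpha_2\Omega^{12}_{1b}.
\]
In both cases we obtain
\begin{equation}\label{numerator}
D^2\alpha_b=L_b(\omega,\eta),
\end{equation}
where $L_b$ is a universal polynomial in the coordinates with indices in $J_0\cup\{b\}$. For $b>6$, each of its monomials contains exactly one coordinate involving the index $b$. Formula \eqref{numerator} does not require $D$ to be invertible.

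From now on $\omega_\lambda=R(e_\lambda)$. We write $L_b(\sigma^iy_\kappa)$ for the value of $L_b$ at $\eta_\lambda=R(\sigma^iy_{\kappa\lambda})$, and put
\[
C=L_1(y_1)L_2(y_2)-L_2(y_1)L_1(y_2).
\]
These are homogeneous classes on $S$, of degrees
\[
|D|=\delta:=10(p+\dots+p^6),\qquad |L_b|=2\delta+2p^b,\qquad |C|=4\delta+2p+2p^2 .
\]

\begin{lem}\label{vanishing}
There is a number $\nu_0$, depending only on $p$, such that with $\nu=\nu_0+(2p-2)h$
\[
D^\nu\,C\,L_{m-1}(\sigma^hy_0)=0\qquad\text{in } K^*(X)\otimes\F .
\]
\end{lem}

\begin{proof}
We first invert $D$. The classes \eqref{relations} and their images under powers of $\sigma$ vanish on $X$, and $\sigma e_\lambda=e_\lambda$. By Lemmas \ref{operations} and \ref{division}(ii),
\[
R(\sigma^iy_{\kappa\lambda})=\alpha^{(i)}_\kappa\wedge\omega_\lambda
\]
for unique $1$-forms $\alpha^{(i)}_\kappa$. We abbreviate $\alpha_\kappa=\alpha^{(0)}_\kappa$.

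The second family in \eqref{relations} gives $\alpha_0\wedge\alpha_\kappa\wedge\omega_\lambda\wedge\omega_\mu=0$ for $\kappa=1,2$. Using Lemma \ref{division}(i) twice we get $\alpha_0\wedge\alpha_\kappa=0$. Hence
\begin{equation}\label{start}
\alpha_{0,8}(\alpha_{1,1}\alpha_{2,2}-\alpha_{1,2}\alpha_{2,1})
=\alpha_{1,8}(\alpha_{0,1}\alpha_{2,2}-\alpha_{0,2}\alpha_{2,1})=0 .
\end{equation}

Next let $8\le b\le m-2$. Take the coordinates of the equation $R(\sigma^iy_{0\lambda})=\alpha_0^{(i)}\wedge\omega_\lambda$ with indices in $\{1,\dots,6,b\}$ and raise them to the $p$-th power. By Lemma \ref{operations} we get, on the index set $\{2,\dots,7,b+1\}$,
\[
R(\sigma^{i+1}y_{0\lambda})=\alpha'\wedge\omega_\lambda,\qquad \alpha'_{j+1}=(\alpha^{(i)}_{0,j})^p .
\]
The determinant belonging to $J_0=\{2,\dots,7\}$ is $D^p$. So uniqueness in Lemma \ref{division} gives
\begin{equation}\label{step}
\alpha^{(i+1)}_{0,b+1}=(\alpha^{(i)}_{0,b})^p .
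\end{equation}

By \eqref{numerator}, the equations \eqref{start} and \eqref{step} mean that, for some $\nu_0$,
\begin{equation}\label{cleared}
D^{\nu_0}\,C\,L_8(y_0)=0,\qquad
D^{\nu_0+2p-2}L_{b+1}(\sigma^{i+1}y_0)=D^{\nu_0}L_b(\sigma^iy_0)^p
\end{equation}
in $K^*(X)\otimes\F$. The derivation of \eqref{start} needs only coordinates with indices in $\{1,\dots,6,8\}$. That of \eqref{step} needs only those of $e_\lambda$, $\sigma^iy_{0\lambda}$ with indices in $\{1,\dots,6,b\}$ and those of $e_\lambda$, $\sigma^{i+1}y_{0\lambda}$ with indices in $\{1,\dots,7,b+1\}$. Up to renaming, these coordinates and the polynomial relations used between them do not depend on $b,i,m,f$. So both derivations take place in fixed finitely presented $\Fp$-algebras, and $\nu_0$ can be chosen to depend only on $p$.

Induction on $i$, using \eqref{cleared}, now gives $D^{\nu_0+(2p-2)i}\,C\,L_{8+i}(\sigma^iy_0)=0$ for $0\le i\le h$. Finally, $8+h=m-1$.
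\end{proof}

\subsection{Liftable classes with nonzero Milnor operations}\label{class}

Put
\[
d=(\nu+2p+4)\,\delta+2p+2p^2+1 .
\]
Then $d\equiv1\pmod{2p}$. The number $d$ does not depend on $f$ and grows only linearly with $h$. So we can fix $h$ such that
\begin{equation}\label{small}
d+2p^{h-1}\le2p^h-2 ,
\end{equation}
and then we put $f=2p^h+h+2$.

\begin{prop}\label{key}
There are classes $s_0,\dots,s_{h-1}\in H^d(X)$ which lift to $k(m)$ and satisfy $Q_js_j\ne0$.
\end{prop}

\begin{proof}
Regard all coordinates as classes in $k(m)$-cohomology, put $L=L_{m-1}(\sigma^hy_0)$ and consider
\[
B=D^\nu\,C\,L^p\ \in\ k(m)^{d+2p^m-1}(S)\otimes\F .
\]
Each monomial of $L$ contains a coordinate with the index $m-1$. So $L^p=0$ in $K^*(S)\otimes\F$ by Lemma \ref{operations}. The class $vB$ has degree $d+1<2p^m-2$, and therefore $vB=0$ by \eqref{range}. By \eqref{sequence},
\[
B=\partial s\qquad\text{for some } s\in H^d(S;\F).
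\]

The factor $D^\nu CL$ of $B$ has degree less than $d+2p^{m-1}<2p^m-2$. By Lemma \ref{vanishing} and \eqref{range} it vanishes in $k(m)^*(X)\otimes\F$. So $\partial(s|_X)=0$, that is, $s|_X$ lifts to $k(m)$.

We now compute $s$ on $BA$. There $R(\sigma^iy_{\kappa\lambda})=R(\sigma^ia_\kappa)\wedge\omega_\lambda$ by \eqref{test}. Let $\Delta\in H^*(B\Fp^{30})$ be the reduction of $D$. By \eqref{numerator} and Lemma \ref{operations}, the class $L_b(\sigma^iy_\kappa)$ reduces to $\Delta^2Q_b\sigma^ia_\kappa$, and $C$ reduces to $\Delta^4c$, with $c$ as in \eqref{minor}. Both $\Delta$ and $c$ are polynomials in Bocksteins, so they are annihilated by all $Q_i$. With \eqref{frobenius} we get
\[
\red B|_{BA}=\Delta^{\nu+2p+4}\,c\,(Q_{m-1}\sigma^ha_0)^p
=Q_m\bigl(\Delta^{\nu+2p+4}\,c\,\sigma^{h+1}a_0\bigr).
\]
The left side is a nonzero multiple of $Q_m(s|_{BA})$.

The operation $Q_m$ is injective on $H^d(BA;\F)$. Indeed, choose a basis $\theta_i$ of $H^1(BA)$ and put $t_i=\beta\theta_i$. Then $Q_m=\sum_i t_i^{p^m}\partial/\partial\theta_i$. In degree $d<2p^m$ the summands cannot cancel each other. So a class in the kernel is a polynomial in the $t_i$, and it is zero because $d$ is odd.

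Therefore, up to a nonzero scalar, $s|_{BA}=\Delta^{\nu+2p+4}\,c\,\sigma^{h+1}a_0$, and
\begin{equation}\label{detected}
\iota^*Q_j(s|_X)=\Delta^{\nu+2p+4}\cdot c\,(\beta\sigma^{h+1-j}a_0)^{p^j}\qquad(0\le j\le h-1).
\end{equation}
The $\lambda$-th row of the determinant $\Delta$ consists of the $15$ linearly independent polynomials $t^{p^i}u^{p^j}-t^{p^j}u^{p^i}$, $1\le i<j\le 6$, evaluated at $(t,u)=(\beta w_\lambda,\beta w'_\lambda)$. Different rows involve different variables, so $\Delta$ is a nonzero polynomial. The remaining factor in \eqref{detected} is nonzero in $H^*(G;\F)$ by \eqref{small} and Lemma \ref{heisenberg} with $k=2p^h$. By the K\"unneth formula, $Q_j(s|_X)\ne0$.

Expand $s|_X$ in a basis of $\F$ over $\Fp$. All components lift to $k(m)$. Let $s_j$ be one which is not annihilated by $Q_j$.
\end{proof}

\subsection{Final part of the proof}

The classes $\red R_{12}(e_1)$ and $\red R_{13}(e_1)$ in $H^*(X)$ lift to $k(m)$, and they are nonzero because their images under $\iota^*$ are. Their degrees $2p(1+p)$ and $2p(1+p^2)$ are less than $d$ and have greatest common divisor $4p$, which is prime to $d$. So for every sufficiently large $n$ there is a cross product
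\[
\xi=s_0\times\dots\times s_{h-1}\times u_{h+1}\times\dots\times u_l\ \in\ H^n(X^l),
\]
in which each $u_i$ is $s_0$ or one of these two classes. It lifts to $k(m)$.

\begin{prop}\label{realization}
There are a closed stably complex $n$-manifold $M_0$ and a map $\varphi_0:M_0\to X^l$ with $\langle\varphi_0^*\xi,[M_0]\rangle\ne0$.
\end{prop}

\begin{proof}
Let $Y$ be the $(2p^h-3)$-skeleton of a CW model of $X$ of finite type. By \eqref{small}, the classes $Q_js_j$ and $u_i$ are nonzero on $Y$. The sums $\sum_{i\in I}(2p^i-1)$ are different for different sets $I$. So one K\"unneth component of $Q_0\cdots Q_{h-1}\xi$ is
\[
\pm\,Q_0s_0\times\dots\times Q_{h-1}s_{h-1}\times u_{h+1}\times\dots\times u_l .
\]
Hence there is $z\in H_*(Y^l)$ with $\langle Q_0\cdots Q_{h-1}\xi,z\rangle\ne0$.

We use the ring spectra $P(0)=BP$ and $P(j)$, with $P(j)_*=\Fp[v_j,v_{j+1},\dots]$ for $j\ge1$. They have multiplicative reduction maps to $H\Fp$. The spectrum $P(j+1)$ is the cofiber of $v_j$ on $P(j)$, where $v_0=p$. The connecting map $P(j+1)\to\Sigma^{2p^j-1}P(j)$ covers a nonzero multiple of $Q_j$ (see \cite{BM, JW}).

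The first possible differential leaving the bottom row of the Atiyah--Hirzebruch spectral sequence for $P(h)$ has length $2p^h-1>\dim Y$. So $P(h)_*(Y)\to H_*(Y)$ is onto. Taking cross products, we see that $P(h)_*(Y^l)\to H_*(Y^l)$ is onto as well.

Lift $z$ to $P(h)_*(Y^l)$ and apply the $h$ connecting maps. We obtain a class in $BP_n(Y^l)$ whose reduction pairs with $\xi$ to a nonzero multiple of $\langle Q_0\cdots Q_{h-1}\xi,z\rangle$. Since $BP$ is a summand of $MU_{(p)}$, a multiple prime to $p$ of this class is represented by a stably complex manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X^l$ is simply connected and $n\ge5$. By oriented surgeries over $X^l$ on spheres of dimension $0$ and $1$, we turn $(M_0,\varphi_0)$ into a pair $(M,\varphi)$ with $M$ connected and simply connected. We still have $\langle\varphi^*\xi,[M]\rangle\ne0$. If $n$ is odd, then $M_0$ bounds because $MU_n=0$, and so does $M$.

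Let $N$ be a closed oriented $n$-manifold with a graph structure and let $\psi:N\to M$ be a map. The space $X^l$ is the homotopy fiber of a map between finite products of spaces $K(\Fp,j)$. So Proposition \ref{obstruction} gives
\[
0=\langle(\varphi\psi)^*\xi,[N]\rangle=\deg\psi\cdot\langle\varphi^*\xi,[M]\rangle\qquad\text{in }\Fp ,
\]
and $p$ divides $\deg\psi$.
\end{proof}

We do not know whether the odd-dimensional manifolds of Theorem \ref{main} have a polarized F-structure, or zero minimal volume. A general polarized structure, such as that of a torus bundle with infinite monodromy, may need local circles which are linearly dependent on some overlaps. The fillings of \S 2 then have isotropy groups of positive dimension, and the third step fails. If Proposition \ref{obstruction} holds for all polarized F-structures, then these manifolds refute the suggestion of Paternain and Petean in odd dimensions. If it holds, for our classes $\xi$, for all F-structures of positive rank, then they have positive minimal volume by \cite{CG2}.

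\end{document}
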